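\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{{\cal A}}

\title{Maximal Super Yang-Mills Divergences at All Orders\\ and the Failure of Dimensional Oxidation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal super Yang-Mills theory in $D=5$ is known to diverge from a numerical calculation at six loops. We prove analytically that the planar theory has a new primitive divergence at every even loop order $L\ge16$, so that it needs infinitely many counterterms. We also show that the critical dimension at $L=n^2\ge4$ loops is at most $4+4/\sqrt L$. The proofs use scalar amplitudes that reduce to a single positive fishnet graph. We then show that higher-dimensional gauge invariance does not govern the counterterms of the maximal theory: neither the twenty-loop counterterm in $D=5$ nor the very first counterterm in $D=9$ can be dimensionally oxidized.
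\end{abstract}

\section{Non-renormalization theorems and their converse}

This article takes up two matters left open in Stelle's comparison \cite{stelle} of superspace and unitarity estimates for maximal super Yang-Mills (SYM) theory. One is that a non-renormalization theorem excludes divergences but never shows that any occur. The other is his proposal that counterterms might have to oxidize to gauge-invariant operators in higher dimensions. That rule would reconcile the two estimates, and he asked whether it can really be in force.

A good deal has been learned since. The cutting rules \cite{bddpr} indicated finiteness for
\be
D<4+\frac6L\qquad(L\ge2)\ .\label{bound}
\ee
Howe and Stelle recovered this bound from harmonic superspace \cite{hs}, and algebraic and pure-spinor arguments followed \cite{bhs,bgrv}. Explicit four-point calculations show that it is saturated through five loops \cite{five} and, in the planar limit, at six \cite{six}. Recent work extends the three-loop result to five points \cite{clyz}. Table \ref{tab1} lists the first divergence in each dimension.

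\begin{table}[ht]
\centering
\caption{First divergences of maximal SYM, from explicit calculations.\label{tab1}}
\medskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Dimension&10&9&8&7&6&5\\
loop $L$&1&2&1&2&3&6\\
gen.\ form&$\partial^2F^4$&$\partial^6F^4$&$F^4$&$\partial^2F^4$&$\partial^2F^4$&$\partial^2F^4$\\
\hline
\end{tabular}
\end{table}

The $D=5$ entry is of special interest, because the relation to the $(2,0)$ theory had suggested that the theory might be finite \cite{douglas,lps}. It rests on numerical integration: the divergence is a sum of vacuum integrals of both signs, and no positive form was found \cite{six}. That generic divergences would continue at higher orders was anticipated in \cite{douglas}, but to our knowledge it has not been proved. In $D=6,8,10$, leading and subleading poles have been obtained to all orders \cite{kazakov}, by renormalization-group iteration of low-order divergences.

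The oxidation rule has remained in doubt. Ref.\ \cite{hs} noted that it is hard to justify and appears to fail without supersymmetry. In the maximal theory, however, the $F^4$ and $\partial^2F^4$ invariants of Table \ref{tab1} do descend from ten dimensions \cite{bhlsw}, so they cannot refute it.

We shall prove that the planar $D=5$ theory has a primitive divergence, meaning one with no subdivergences, at every even order $L\ge16$. We shall also obtain primitive divergences in dimensions arbitrarily close to four, and give counterexamples to the oxidation rule in $D=5$ and $D=9$.

The tool is an observation known in four dimensions: some planar scalar amplitudes consist, at their lowest order, of a single graph. This was noted for the double box by Caron-Huot and Larsen \cite{chl}. Bourjaily {\it et al.}\ \cite{train} proved it for chains of boxes, using Filk's theorem \cite{filk} and the fishnet limit of G\"urdo\u gan and Kazakov \cite{gk}, whose planar amplitudes are single graphs \cite{cklmz}. The next section rederives that observation in the form we need. What is new here is its use above four dimensions, where suitably chosen graphs diverge and there is nothing to cancel them.

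\section{Amplitudes given by a single graph}

Consider ten-dimensional U$(N)$ SYM reduced to $D\le6$, in Euclidean signature and Feynman gauge. The bosonic Lagrangian is $\frac14\tr F_{MN}F_{MN}$, with $F_{MN}=\partial_MA_N-\partial_NA_M-ig[A_M,A_N]$. Loop integrals are continued to $D-2\eps$ dimensions. There are at least four real scalars, so we may form
\be
X=(\phi_1+i\phi_2)/\sqrt2\ ,\qquad Y=(\phi_3+i\phi_4)/\sqrt2\ .
\ee
Under the phase rotations of these two fields, $X$ has charge $(1,0)$ and $Y$ has charge $(0,1)$. The fermions have charges $(\pm\frac12,\pm\frac12)$. The gauge field, the ghosts and any remaining scalar are neutral. We require the regularization to conserve the two charges; its treatment of spinor and vector indices will otherwise be irrelevant. Among the quartic terms of the Lagrangian is
\be
-2g^2\tr(XY\bar X\bar Y)\ .\label{chiral}
\ee

Take $E$ external fields, forming a cyclic word $w$. In double-line notation, the coefficient of $N^L$ times the corresponding single trace at $L$ loops is the sum of the connected graphs drawn in a disc with $w$ around its edge. We call this the planar Green function. If such a graph has $V_3$ cubic and $V_4$ quartic vertices, then
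\be
V_4+\tfrac12V_3=L+\tfrac12E-1\ .\label{order}
\ee

A cyclic word of total charge zero defines a closed polygon in the plane, whose successive sides are the charges of its letters. Let $\A(w)$ be its signed area. Each colour-ordered vertex is itself such a word and has its own polygon.

Now a graph cuts the disc into regions. Assign to each region a point of the plane, in such a way that the point jumps by the charge of a line whenever that line is crossed. Charge conservation makes this consistent. Going round a vertex one traces the polygon of that vertex, and going round the disc one traces the polygon of $w$. An internal line contributes the same side, with opposite orientations, to the polygons at its two ends. Hence {\it the polygon of $w$ is the sum of the vertex polygons, as oriented paths.} In particular, areas and winding numbers add. The additivity of area is Filk's theorem \cite{filk}.

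The vertex areas are easily bounded. A cubic vertex with three bosons has a neutral leg, and so has area zero. One with two fermions has area at most $\frac14$. A quartic vertex contains only bosons. Its area is $1$ for the vertex (\ref{chiral}), $-1$ for the reverse ordering, and zero in all other cases. Using (\ref{order}),
\be
\A(w)\ \le\ V_4+\tfrac14V_3\ \le\ L+\tfrac12E-1\ .\label{area}
\ee
The two ends are equal only if every vertex is (\ref{chiral}). This applies to all connected graphs, including reducible ones and those with corrections on external legs.

To saturate (\ref{area}), take a polyomino $\Pi$, a union of cells of the square lattice bounded by a simple closed curve. Write $|\Pi|$ for its number of cells and $P(\Pi)$ for its perimeter. Let $G_\Pi$ be the graph formed by the corners and sides of the cells, with external legs added to make each vertex four-valent. Euler's formula gives
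\be
L=|\Pi|\ ,\qquad E=P(\Pi)+4\ ,\qquad V=L+\tfrac12E-1
\ee
for its numbers of loops, legs and vertices. Let $R$ be the union of the unit squares centred on these vertices. We suppose that the boundary of $R$ is also a simple closed curve, and that two squares of $R$ share a side only when their centres are joined in $G_\Pi$. Both properties are evident in all our examples. Read the boundary of $R$ anticlockwise, writing $X,Y,\bar X,\bar Y$ for unit steps right, up, left and down. This gives a word $w_\Pi$ of length $E$ and area $V$.

By (\ref{area}), no planar graph with external word $w_\Pi$ has fewer than $|\Pi|$ loops. At exactly $|\Pi|$ loops, every vertex polygon is an anticlockwise unit square of one lattice. Since winding numbers add, each square of $R$ occurs exactly once and no other square occurs. A side lying in the interior of $R$ is not part of the polygon of $w_\Pi$, so it must be an internal line leading to the unique neighbouring square. A side on the boundary of $R$ has no neighbouring square, so it is the corresponding external leg. The graph is therefore $G_\Pi$. It has no automorphism fixing the legs, and we conclude:

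\medskip\noindent{\it The planar amputated Green function with external word $w_\Pi$ vanishes below $L=|\Pi|$ loops. At that order it equals
\be
(2g^2)^V N^L\,I(G_\Pi)\ ,\label{single}
\ee
where $I(G_\Pi)$ is the scalar Feynman integral of $G_\Pi$, with no numerator.}
\medskip

One may check the normalization on a single cell, for which $w_\Pi=X^2Y^2\bar X^2\bar Y^2$. With a mass $m$ in the loop and zero external momenta, the box is $\frac16B$, where $B=(4\pi)^{-D/2}\Gamma(4-\frac D2)m^{D-8}$. So (\ref{single}) gives the term $-\frac83g^8NB\tr w_\Pi$ in the effective Lagrangian. The known one-loop result \cite{ft} is $-g^4NB\,{\rm Str}\,[F^4-\frac14(F^2)^2]$. On setting $F_{IJ}=-ig[\phi_I,\phi_J]$, the word appears in the symmetrized trace with coefficient $4(1-\frac13)g^4$, in agreement.

\section{Divergences at arbitrarily high loop order}

For a subgraph $\gamma$ with $L(\gamma)$ loops and $n(\gamma)$ internal lines, let $\omega(\gamma)=DL(\gamma)-2n(\gamma)$. Call $G$ primitive if $\omega(G)=0$ while $\omega(\gamma)<0$ for every proper nonempty subgraph. At generic Euclidean momenta the Feynman parameter representation then gives
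\be
I(G)=\frac{\rho(G)}\eps+O(1)\ ,\qquad
\rho(G)=\frac1{L\,(4\pi)^{LD/2}}\int_{\alpha_e>0}\frac{\delta(1-\sum\alpha_e)\prod d\alpha_e}{U(\alpha)^{D/2}}\ .\label{rho}
\ee
Here $U$ is the first Symanzik polynomial, a sum of monomials with unit coefficients. The integral converges by Weinberg's theorem \cite{weinberg}. Thus $0<\rho(G)<\infty$, and $\rho(G)$ is independent of masses and momenta. What remains is to find primitive graphs among the $G_\Pi$.

Since $\omega$ adds over 2-connected components, and a bridge contributes $-2$, it suffices to test 2-connected subgraphs. Such a $\gamma$ is bounded by a simple closed path, which encloses a polyomino $\Pi'\subset\Pi$. If $\gamma$ contains all the lines of $\Pi'$, then $2n(\gamma)=4|\Pi'|+P(\Pi')$, and
\be
\omega(\gamma)=(D-4)|\Pi'|-P(\Pi')\ \le\ (D-4)|\Pi'|-2a'-2b'\ ,\label{omega}
\ee
where $\Pi'$ meets $a'$ columns and $b'$ rows. If a line is missing, then $L(\gamma)\le|\Pi'|-1$ and some face has at least six sides, so $2n(\gamma)\ge4L(\gamma)+P(\Pi')+2$. For $D\ge4$ this lowers $\omega$ by at least $D-2$ from the value in (\ref{omega}).

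First let $\Pi$ be an $a\times b$ rectangle with $a,b\ge2$, and set $D=4+2/a+2/b$. Using $|\Pi'|\le a'b'$ in (\ref{omega}),
\be
\omega(\gamma)\le2a'\Big(\frac{b'}b-1\Big)+2b'\Big(\frac{a'}a-1\Big)\le0\ ,
\ee
and $\omega=0$ holds exactly for the whole graph. So every such rectangle is primitive in its own dimension.

For an infinite family in one fixed dimension we need another shape. For $k\ge4$ let $S_k$ have four rows. The two middle rows form a $k\times2$ rectangle. The top row consists of four cells above its left end, and the bottom row of four cells below its right end:
\begin{center}
$S_7\ =\ $
\begin{tabular}{@{}c@{}c@{}c@{}c@{}c@{}c@{}c@{}}
$\square$&$\square$&$\square$&$\square$&&&\\[-6pt]
$\square$&$\square$&$\square$&$\square$&$\square$&$\square$&$\square$\\[-6pt]
$\square$&$\square$&$\square$&$\square$&$\square$&$\square$&$\square$\\[-6pt]
&&&$\square$&$\square$&$\square$&$\square$
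\end{tabular}
\end{center}
Then $|S_k|=P(S_k)=2k+8$, so $\omega=0$ in $D=5$. The shape $S_4$ is the $4\times4$ square. The external word is
\be
w_k=X^5\,Y^4\,\bar X^{k-4}\,Y\,\bar X^5\,\bar Y^4\,X^{k-4}\,\bar Y\ .\label{wk}
\ee
Suppose $\Pi'\subset S_k$ contains $t$ cells of the top row and $u$ of the bottom row. Then $|\Pi'|\le2a'+t+u$, and in $D=5$ there are three cases.
\begin{enumerate}
\item[1)] If $b'\le2$, then $|\Pi'|\le2a'$ and $\omega\le-2b'<0$.
\item[2)] If $b'=3$, one of $t,u$ vanishes and $\omega\le4-6<0$.
\item[3)] If $b'=4$, then $\omega\le t+u-8\le0$. Equality needs $t=u=4$, which forces $a'=k$, and it needs both middle rows to be full. Then $\Pi'=S_k$.
\end{enumerate}
So every $S_k$ is primitive in $D=5$. Combining these facts with (\ref{single}) and (\ref{rho}) gives the first main result:

\medskip\noindent{\it Planar maximal SYM in $D=5$ has a non-vanishing primitive logarithmic divergence at every even loop order $L\ge16$, in the amplitude of $L+4$ scalars with word {\rm(\ref{wk})} and $k=\frac12L-4$. For all integers $a,b\ge2$, it also has one at $L=ab$ loops in $D=4+2/a+2/b$.}
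\medskip

Non-integer $D$ is understood, as in (\ref{bound}), by continuation of the loop integrals. For $L=n^2\ge4$, the lowest dimension $D_c(L)$ in which some $L$-loop amplitude diverges is now bounded on both sides:
\be
4+\frac6L\ \le\ D_c(L)\ \le\ 4+\frac4{\sqrt L}\ .\label{twosided}
\ee
In particular $D_c(n^2)\to4$. No undiscovered symmetry can make the theory finite to all orders throughout an interval of dimensions above four. Table \ref{tab2} collects the examples.

\begin{table}[ht]
\centering
\caption{Primitive divergences of planar maximal SYM, from single graphs.\label{tab2}}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Dimension&6&5&5&$4+4/n$\\
loop $L$&4&16&$2k+8$&$n^2$\\
polyomino&$2\times2$&$4\times4$&$S_k$&$n\times n$\\
word&$X^3Y^3\bar X^3\bar Y^3$&$X^5Y^5\bar X^5\bar Y^5$&$w_k$&$X^{n+1}Y^{n+1}\bar X^{n+1}\bar Y^{n+1}$\\
\hline
\end{tabular}
\end{table}

\section{Structure of the counterterms}

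We should make sure that these divergences survive on shell and do not depend on how earlier ones were removed. Let the subtractions be made graph by graph, with arbitrary finite parts. Each superficially divergent 1PI graph then gives a local vertex with the same external fields and colour factor. Call the sum of the $L$-loop vertices $\Delta_L$.

An on-shell tree matrix element of $\Delta_L$ is a sum of tree graphs with one counterterm vertex. Each of them descends from a connected $L$-loop graph with the same external word and colour factor. For $w_\Pi$ at leading colour, the only such graph is $G_\Pi$. When $G_\Pi$ is primitive, the pole of the matrix element therefore comes entirely from the term
\be
\Delta_L\ \supset\ (2g^2)^VN^L\,\frac{\rho(G_\Pi)}\eps\int d^Dx\,\tr w_\Pi\ .\label{ct}
\ee
Total derivatives and terms proportional to the field equations have vanishing matrix elements, so no field redefinition can remove $\Delta_L$. No lower-order counterterm enters this component, because $G_\Pi$ has no divergent subgraph. The pole is thus neither a renormalization-group consequence of earlier poles nor sensitive to their finite parts. In $D=5$ the operator $\Delta_L$ has dimension $L+4$, so counterterms at different orders are independent. Hence {\it the planar $D=5$ theory needs infinitely many independent on-shell counterterms.}

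At finite $N$, the coefficient of the same trace is a polynomial containing only the powers $N^L,N^{L-2},\ldots$, and its leading term is nonzero. For $N\ge E$ the trace structures are linearly independent. So each of these counterterms is nonzero for all $N\ge L+4$, with at most $L/2$ exceptions. The U(1) factor is free, so the same holds for SU$(N)$.

The sixteen-loop divergence is even more robust. Suppose one adds {\em arbitrary} local charge-conserving vertices at loop orders $0<\ell<16$, with the colour factors of $\ell$-loop graphs. These might be needed, for example, to restore Ward identities broken by the regulator. Such a vertex has dimension $\ell+4$. In a disc graph, combine it with everything it encloses. The result is a vertex with $n\le\ell+4$ legs and order at least $g^{2\ell+n-2}$.

Let $\lambda_x$ and $\lambda_y$ be the total horizontal and vertical distances travelled round its polygon. Each charge contributes at most $1$ to their sum, and the polygon has width at most $\lambda_x/2$. Its area $\oint(x-x_0)\,dy$, with $x_0$ at mid-width, therefore obeys
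\be
\A\le\tfrac14\lambda_x\lambda_y\le\tfrac1{16}n^2<\ell+\tfrac12n-1\ .
\ee
The last inequality follows by convexity from its validity at $n=1$ and $n=\ell+4$, where it reads $\ell>\frac9{16}$ and $\ell^2<16\ell$. Such a vertex makes (\ref{area}) strict, so it cannot contribute to the amplitude with word $w_4$ at sixteen loops. The same argument with $n\le2\ell+4$ protects the four-loop divergence in $D=6$.

That last coefficient can be found in closed form, by the usual diagonalization of a graph-building operator \cite{ggkk}. At zero external momentum, the $2\times2$ graph has the dual-coordinate integrand $\prod_{i=1}^4x_i^{-4}(x_i-x_{i+1})^{-2}$, with $x_5=x_1$. The integral is $(4\pi)^{-12}\,{\rm Tr}\,T^4$, where
\be
(Tf)(x)=\int\frac{d^6y}{\pi^3}\,\frac{f(y)}{y^4(x-y)^2}\ .
\ee
In six dimensions $(\partial^2)^2x^{-2}=16\pi^3\delta(x)$. It follows that $|x|^{-1-2i\nu}$ times a spherical harmonic of degree $n-2$ is an eigenfunction, with multiplicity $n^2(n^2-1)/12$ and eigenvalue
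\be
t_n(\nu)=\Big[\big(\nu^2+\tfrac14(n-1)^2\big)\big(\nu^2+\tfrac14(n+1)^2\big)\Big]^{-1}\ .
\ee
The trace contains a factor $\int d\ln x^2$, whose ultraviolet end becomes $1/(4\eps)$. Evaluating the $\nu$ integral by partial fractions,
\begin{align}
48(4\pi)^{12}\rho&=\sum_{n\ge2}n^2(n^2-1)\int\frac{d\nu}{2\pi}\,t_n(\nu)^4\nonumber\\
&=\sum_{n\ge2}\bigg\{\sum_{j=1}^6c_j\Big[\frac1{(n-1)^j}-\frac{(-1)^j}{(n+1)^j}\Big]-\frac{112}n+\frac{72}{n^3}-\frac{40}{n^5}\bigg\}\ ,
\end{align}
with $(c_1,\ldots,c_6)=(56,-56,20,32,-60,40)$. The sum is $40+112\zeta_3-160\zeta_5$, so in $D=6$
\be
\Delta_4\ \supset\ \frac{(2g^2)^9N^4}{(4\pi)^{12}}\,\frac{5+14\zeta_3-20\zeta_5}{6\eps}\int d^6x\,\tr(X^3Y^3\bar X^3\bar Y^3)\ .
\ee

\section{Higher-dimensional gauge invariance on the Coulomb branch}

We now turn to the oxidation rule. Let $\phi$ denote $\phi_5$ in $D=5$, or the only scalar in $D=9$. Suppose a counterterm is the reduction of a gauge-invariant operator in which $\phi$ is a component of the gauge field. Then, up to total derivatives and the field equations, $\phi$ can occur in it only through $D_\mu\phi$ and through commutators $[\phi,\,\cdot\,]$. We call a counterterm with this property oxidizable. This asks for gauge invariance in only one extra dimension, and for no extra Lorentz invariance.

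There is a simple on-shell test. Take the gauge group U$(M+N)$ and the vacuum
\be
g\langle\phi\rangle={\rm diag}(0,\ldots,0,v_1,\ldots,v_N)\ ,\qquad\sum v_i=0\ ,
\ee
with all external states in the U$(M)$ block. A tree matrix element of an operator is obtained by evaluating it on a classical solution, which consists of $\langle\phi\rangle$ plus fields in that block. These fields commute with $\langle\phi\rangle$. Hence {\it the matrix elements of an oxidizable counterterm do not depend on the $v_i$.}

We fix $M$ large enough for the external trace structures to be independent, and let $N\to\infty$ with a fixed distribution of the $v_i$. In a planar graph the outer regions then have $v=0$, and each inner face carries its own $v_i$. A line between two faces has mass $|v_i-v_j|$, as in \cite{ahps}. The leading term at large $N$ is $N^L$ times the average, written $\langle\cdots\rangle$, over independent choices of the face labels.

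We need the poles of three two-loop vacuum integrals. Let
\be
\theta_{abc}=\int\frac{d^{D-2\eps}k\;d^{D-2\eps}l}{(2\pi)^{2D-4\eps}}\,
\frac1{(k^2+m_1^2)^a\,(l^2+m_2^2)^b\,((k-l)^2+m_3^2)^c}\ .
\ee
In position space this is the integral of a product of three functions $G_a$, the Fourier transforms of $(k^2+m^2)^{-a}$. With $z=mr$ these are
\begin{align}
D=5:&\quad G_1=\frac{e^{-z}(1+z)}{8\pi^2r^3}\ ,&G_2&=\frac{e^{-z}}{16\pi^2r}\ ,\nonumber\\
D=9:&\quad G_1=\frac{e^{-z}(15+15z+6z^2+z^3)}{32\pi^4r^7}\ ,&G_3&=\frac{e^{-z}(1+z)}{256\pi^4r^3}\ .
\end{align}
The unit spheres have areas $8\pi^2/3$ and $32\pi^4/105$. In the three cases below, the $dr/r$ term of the radial integrand contains only even powers of each mass. It comes from the singular parts of all three factors, so it is regulated by $r^{4\eps}$ and gives $1/(4\eps)$. Expanding in $r$, one finds the poles
\begin{align}
D=5:&\quad\theta_{221}\simeq\frac\kappa\eps\ ,\qquad
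\theta_{211}\simeq\frac\kappa\eps\,(m_1^2-m_2^2-m_3^2)\ ,\qquad\kappa=\frac1{3072\pi^4}\ ,\label{th5}\\
D=9:&\quad\theta_{331}\simeq\frac{m_3^4+6m_3^2(m_1^2+m_2^2)-15(m_1^2-m_2^2)^2}{105\cdot2^{21}\pi^8\,\eps}\ .\label{th9}
\end{align}
One-loop integrals have no ultraviolet poles in these odd dimensions.

Consider $D=9$ first, where the two-loop divergence is the first one. We use one published input. Up to a nonzero numerical factor, the planar two-loop four-point amplitude is \cite{bry,bddpr}
\be
g^4N^2\,st\,A^{\rm tree}\,\big[s\,I^P(s,t)+t\,I^P(t,s)\big]\ ,\label{twoloop}
\ee
where $I^P$ is the scalar planar double box. This integrand holds for ten-dimensional momenta. Its Coulomb-branch form follows by giving each line the tenth momentum component $v_i-v_j$ \cite{ahps,coc}.

The pole of $I^P$ is a polynomial in $s$, $t$ and the masses. Its momentum-independent term is (\ref{th9}), with $m_1=|v_a|$, $m_2=|v_b|$ and $m_3=|v_a-v_b|$ for the two inner faces $a$ and $b$. Let half of the $v_i$ equal $v$ and half equal $-v$. The numerator of (\ref{th9}) is then $0$ for $v_a=v_b$ and $64v^4$ for $v_a=-v_b$. So the bracket in (\ref{twoloop}) has the pole
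\be
\frac{(s+t)\,v^4}{105\cdot2^{16}\pi^8\,\eps}+\text{terms of higher order in $s,t$}\ .\label{d9}
\ee
This depends on $v$, so the counterterm is not oxidizable. Notice that the term would be missed if all inner faces had the same $v_i$, as in the usual use of the Coulomb branch as a regulator.

Now consider $D=5$, the case that motivated the rule. Since $\phi_5$ is neutral, shifting it creates only two-point vertices of zero area and cubic vertices of order $g$. It gives masses to $X$ and $Y$ without mixing them with other fields. The derivation of (\ref{single}) is therefore unchanged, except that $I$ is replaced by $\langle I\rangle$.

Take the rectangle with five columns and four rows, and call its graph $G$. It has $L=20$, $\omega=2$ and $w=X^6Y^5\bar X^6\bar Y^5$. The leading-colour matrix element of $\Delta_{20}$ for this word is proportional to $\langle Z(G)\rangle$. Here $Z(G)=\sum_nZ_n(G)\eps^{-n}$ is the minimal-subtraction counterterm of the scalar graph, with $Z_1=-\rho$ for a primitive graph.

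We compute the triple pole from 't Hooft's pole equations \cite{thooft}, in their graph-by-graph form \cite{ck}. If all proper subgraphs with nonzero counterterms are logarithmically divergent, these state that
\be
L(G)\,Z_{n+1}(G)=\sum_\gamma L(\gamma)\,Z_1(\gamma)\,Z_n(G/\gamma)\qquad(n\ge1)\ .\label{poles}
\ee
The sum is over proper 2-connected subgraphs, and $G/\gamma$ is $G$ with $\gamma$ contracted to a point.

Let us list the subgraphs. One with a missing interior line has $\omega\le2-3<0$. For the others, (\ref{omega}) gives $\omega\le(a'-2)(b'-2)-4$, so $\omega\ge0$ requires $(a',b')=(4,4)$ or $(5,4)$. The first case gives the two $4\times4$ squares $Q$. In the second, $\omega\le|\Pi'|-18$, so a proper divergent subgraph has 18 loops and $\omega=0$, or 19 loops and $\omega=1$. The latter has no counterterm, since no Lorentz-invariant polynomial in momenta and squared masses has odd degree. Thus (\ref{poles}) applies. Contracting an 18-loop subgraph leaves a two-loop graph, which has no double pole. Only the two squares contribute to $Z_3$, and by symmetry
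\be
20\,\langle Z_3(G)\rangle=-2\cdot16\,\rho(Q)\,\langle Z_2(H)\rangle\ ,\qquad H=G/Q\ .\label{z3}
\ee

The graph $H$ is a fan of four triangles, made from the remaining column of cells. Its one- and three-loop subgraphs have odd $\omega$ and need no counterterm. Its divergent two-loop subgraphs are the three pairs of adjacent triangles. Each is of type $\theta_{221}$ and has $Z_1=-\kappa$.

Contracting the middle pair leaves a product of two one-loop graphs, which has no pole. Contracting either end pair leaves a corner cell $a$ and its neighbour $b$. At zero external momentum this is $\theta_{211}$, with $m_1=|v_a|$, $m_2=|v_b|$ and $m_3=|v_a-v_b|$. By (\ref{th5}) its counterterm is $Z_1=-2\kappa\,v_b(v_a-v_b)$, whose average is $2\kappa\langle v^2\rangle$. Applying (\ref{poles}) to $H$ at zero external momentum,
\be
4\,\langle Z_2(H)\rangle=2\cdot2\cdot(-\kappa)\cdot2\kappa\langle v^2\rangle\ .
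\ee
Inserting this in (\ref{z3}) gives
\be
\langle Z_3(G)\rangle=\frac{16}5\,\kappa^2\rho(Q)\,\langle v^2\rangle+\text{terms quadratic in the momenta}\ .\label{d5}
\ee
The coefficient is nonzero, because $\rho(Q)>0$. Finite changes in the lower-order subtractions affect only the double and simple poles. Since $N\langle v^2\rangle=g^2\tr\langle\phi\rangle^2$, eq.\ (\ref{d5}) is the matrix element of a double-trace term $\tr(\phi^2)\tr w$ with undifferentiated scalars. Together, (\ref{d9}) and (\ref{d5}) give the second main result:

\medskip\noindent{\it For gauge groups ${\rm U}(N)$ and ${\rm SU}(N)$ of sufficiently large rank, the twenty-loop counterterm of maximal SYM in $D=5$ and the two-loop counterterm in $D=9$ are not oxidizable, even by one dimension and even modulo the field equations.}
\medskip

The $D=9$ case shows that the rule cannot be saved by restricting it to the first divergence. That the counterterms in $5\le D\le8$ of Table \ref{tab1} do oxidize is thus not an instance of a general law.

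These results have definite limits. They concern large rank, and do not decide whether a fixed group such as SU(2) needs infinitely many counterterms in $D=5$. We do not claim that twenty loops is the earliest failure of oxidation there. The method relies on colour ordering, so it says nothing about supergravity. It also does not give an analytic proof of the six-loop divergence, or close the gap in (\ref{twosided}). The four-point results \cite{six} suggest that the lower bound is the true value. Is there a positivity argument, like the one used here, that establishes this at every loop order?

\end{document}
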